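\documentclass[a4paper,onecolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Erasing coherence and correlations: exact noise cost of the quantum hookup in a network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hookup of a multipartite state is its relative-entropy distance from the incoherent product states, and it counts coherence and correlations together. Here, we determine how much noise separated parties need in order to erase both. The result holds for every finite-dimensional state, any number of parties, and any pattern of private or shared noise sources. The admissible noise rates are fixed by the hookups of the reduced states. At every point of the boundary of this region, corners included, we find the optimal error to second order in the number of copies. It is given by a multivariate Gaussian distribution, and it is the same for trace distance and for infidelity. Although the relevant observables do not commute, strong subadditivity forces their fluctuations to be compatible wherever they matter. For $n$ copies, incoherent ancillas of slightly more than $\sqrt n$ qubits suffice, and this scale cannot be lowered in general. The theorem also gives the second-order region for the erasure of total correlations alone.
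\end{abstract}

\section{Introduction}

Coherence and correlations are two basic resources of quantum information processing \cite{baumgratz,coherence,modi}. Following Landauer \cite{landauer}, such a resource can be weighed by the amount of noise required to destroy it. In this way, Groisman, Popescu, and Winter identified the mutual information with the rate of local unitary noise that decorrelates a state \cite{groisman}. The relative entropy of coherence was later given a similar meaning \cite{singh}.

The two resources were placed in a single framework by Giorgi and Zambrini \cite{gz}. They defined the hookup $\M$ as the distance of a state from the set of incoherent product states. Their main theorem identifies the closest such state and thus gives $\M$ in closed form. They also suggested that $\M$ is related to the noise needed to remove coherence and correlations together, but they did not formulate or prove a coding theorem. A complete answer has to say which parties must receive the noise, and how the error behaves when the noise is only just sufficient.

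The theory of erasure is by now very precise when there is a single source of noise. One-shot bounds with ancillas are known for entanglement and for general resources \cite{bertamajenz,ahj}. Second-order expansions have been found for decoupling and covering, in purified distance \cite{majenz} and in trace distance \cite{shen1,shen2}, and exact exponents have been obtained recently \cite{bcy,cglq}. Less is known when several parties act independently. Telescoping expansions give first-order rate regions, together with error bounds inside them \cite{cgb,colomer}. These bounds are sums of separate terms, one for each subset of parties, and they do not determine the error on the boundary. In classical network problems, that error can often be expressed through the joint Gaussian law of several log-likelihoods \cite{tankosut}. In the quantum case, the log-likelihoods of overlapping subsets do not commute. Even the first-order conjecture that all marginals can be made typical at once has turned out to be false \cite{collins}.

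In this paper, we solve the erasure problem to second order for an arbitrary network of noise sources. Suppose that the parties in a subset $I$ have access, altogether, to $nR(I)+\sqrt n\,r(I)$ random bits. Erasing $n$ copies requires $R(I)\ge\M_I$ for all $I$, where $\M_I$ is the hookup of the reduced state. Under this condition, we prove that the optimal error tends to
\begin{equation*}
1-\Pr\big[\,G_I\le r(I)\ \text{for all $I$ such that}\ R(I)=\M_I\,\big]
\end{equation*}
at every continuity point of this expression. Here $(G_I)$ is a Gaussian vector whose covariance is computed from one copy of the state. The first-order region is the one that Refs.~\cite{groisman,singh,cgb,colomer} lead one to expect. The new result is the limiting error, with matching lower and upper bounds. To our knowledge, no exact second-order region was previously known for the erasure or decoupling of a general quantum state by independent parties, even for correlations alone. The observation behind it is that two constraints can be tight together only if the state is a quantum Markov chain on the corresponding subsets, and then their fluctuations commute asymptotically.

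\section{Definitions}

Let $\varrho$ be a state of $N$ finite-dimensional parties, each with a reference basis. Logarithms are in base two, and the logarithm of a positive operator is set to zero on its kernel. We write $S(\cdot)$ for the entropy, $S(\cdot\Vert\cdot)$ for the relative entropy, ${\bf\Delta}$ for dephasing in the product basis, and $\pmb\pi[\varrho]$ for the product of the marginals. The theorem of Ref.~\cite{gz} states that the minimum of $S(\varrho\Vert\sigma)$ over incoherent (diagonal) product states is
\begin{equation}\label{hookup}
\M=S\big(\varrho\,\Vert\,{\bf\Delta}[\pmb\pi[\varrho]]\big)=\mathcal T+\mathcal C_L=\mathcal C+\mathcal K .
\end{equation}
Here $\mathcal T=S(\varrho\Vert\pmb\pi[\varrho])$ is the total correlation, $\mathcal C=S(\varrho\Vert{\bf\Delta}[\varrho])$ is the coherence, $\mathcal C_L$ is the coherence of $\pmb\pi[\varrho]$, and $\mathcal K$ is the total correlation of ${\bf\Delta}[\varrho]$.

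For a subset $I$ of the parties, let $\varrho_I$ be the reduced state, and put $p_i={\bf\Delta}[\varrho_i]$ and $p_I=\bigotimes_{i\in I}p_i$. The hookup of $\varrho_I$ is
\begin{equation}
\M_I=\sum_{i\in I}S(p_i)-S(\varrho_I).
\end{equation}
It is the mean value of the observable
\begin{equation}
X_I=b_I-a_I,\qquad a_I=-\log\varrho_I,\qquad b_I=-\sum_{i\in I}\log p_i .
\end{equation}

The noise comes from finitely many independent sources. Source $s$ is uniform on $q_s$ values, and so supplies $\lambda_s=\log q_s$ bits. Each party has access to a fixed nonempty set of sources. Private noise and globally shared noise are two particular access patterns. Given numbers $z_s$, we denote by $z(I)$ their sum over the sources accessible to at least one party in $I$.

A protocol on $n$ copies runs as follows. Party $i$ appends a finite-dimensional ancilla in an incoherent state $\tau_i$. It then applies an incoherent unitary $U_{i,k}$, that is, a permutation of basis vectors with phases, to its copies and its ancilla. This unitary depends on the list $k$ of source values only through the sources accessible to $i$. With $\tau=\bigotimes_i\tau_i$ and $U_k=\bigotimes_iU_{i,k}$, the output and the optimal error are
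\begin{equation}\label{error}
\omega=\frac1{\prod_sq_s}\sum_kU_k(\varrho^{\otimes n}\otimes\tau)U_k^\dagger,\qquad
\epsilon_n=\inf\tfrac12\Vert\omega-\sigma\Vert_1 .
\end{equation}
The infimum runs over all protocols with the given $q_s$ and over all targets $\sigma=\bigotimes_i\sigma_i$, where $\sigma_i$ is any incoherent state of the copies and the ancilla of party $i$. Nothing is discarded, so the resource cannot be hidden in the ancillas. We also consider the infidelity $1-\Vert\sqrt\omega\sqrt\sigma\Vert_1^2$ as a measure of error.

To cover correlations alone, we allow any party to be declared \emph{unconstrained}. Its ancilla, its unitaries, and its factor of the target are then arbitrary. Its reference basis is taken to be an eigenbasis of $\varrho_i$, so that $p_i=\varrho_i$. If all parties are unconstrained, $\M$ reduces to $\mathcal T$.

Finally, we define the rate region
\begin{equation}
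\mathcal R=\{R:\ R_s\ge0\ \text{for all } s,\ \ R(I)\ge\M_I\ \text{for all } I\}.
\end{equation}
A nonempty set $I$ is \emph{tight} at $R\in\mathcal R$ if $R(I)=\M_I$.

\section{Results}

For overlapping sets, $\tr\varrho[X_I,X_J]$ is proportional to the modular commutator of Ref.~\cite{kim}. It is nonzero in general, and then the fluctuations of $X_I$ and $X_J$ have no joint distribution, even for many copies. It is known to vanish for Markov chains \cite{kim}. We first show that only this case occurs on the boundary of $\mathcal R$.

Fix a purification $\psi$ of $\varrho$ with environment $E$, and write $\langle Y\rangle=\bra\psi Y\ket\psi$. Call a family $\mathcal F$ of subsets \emph{modular} if it is closed under unions and intersections, and if $S(\varrho_I)+S(\varrho_J)=S(\varrho_{I\cup J})+S(\varrho_{I\cap J})$ for all $I,J\in\mathcal F$. A family with one member is always modular.

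\begin{lemma}\label{lem:modular}
For $R\in\mathcal R$, the tight sets and the empty set form a modular family. For any modular family $\mathcal F$,
\begin{equation}\label{markov}
(a_I+a_J)\psi=(a_{I\cup J}+a_{I\cap J})\psi\qquad(I,J\in\mathcal F),
\end{equation}
and all inner products among the vectors $\psi$, $b_i\psi$ $(1\le i\le N)$, and $a_I\psi$ $(I\in\mathcal F)$ are real.
\end{lemma}

\begin{proof}
If $I$ and $J$ are tight, then
\begin{equation*}
\M_I+\M_J=R(I)+R(J)\ge R(I\cup J)+R(I\cap J)\ge\M_{I\cup J}+\M_{I\cap J}\ge\M_I+\M_J .
\end{equation*}
The first inequality holds source by source, the second holds because $R\in\mathcal R$, and the third is strong subadditivity \cite{lieb}. All three must be equalities, which proves the first claim.

Equality in strong subadditivity implies the following structure \cite{hjpw}. The space of $I\cap J$ decomposes as $\bigoplus_x\mathcal H'_x\otimes\mathcal H''_x$, and $\varrho_{I\cup J}=\bigoplus_xw_x\,\varrho'_x\otimes\varrho''_x$. Here $\varrho'_x$ is a state of $I\setminus J$ and $\mathcal H'_x$, while $\varrho''_x$ is a state of $\mathcal H''_x$ and $J\setminus I$. Let $\mu'_x$ and $\mu''_x$ be their marginals on $\mathcal H'_x$ and $\mathcal H''_x$. The component of $\psi$ in block $x$ lies in the support of these four states. On this component, both sides of Eq.~\eqref{markov} act as
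\begin{equation*}
-2\log w_x-\log\varrho'_x-\log\varrho''_x-\log\mu'_x-\log\mu''_x .
\end{equation*}

If $Y$ is Hermitian and acts on $I$, then $\langle a_IY\rangle=\tr(\varrho_Ia_I)Y$ is real, because $\varrho_Ia_I$ is Hermitian. This covers $\langle a_Ib_i\rangle$ for $i\in I$, and $\langle a_Ia_J\rangle$ for nested sets. Equation~\eqref{markov} reduces a general $\langle a_Ia_J\rangle$ to the nested case. All remaining pairs of operators commute.
\end{proof}

It follows that the matrix
\begin{equation}\label{cov}
V_{IJ}=\tr\varrho X_IX_J-\M_I\M_J\qquad(I,J\in\mathcal F)
\end{equation}
is a real Gram matrix. It is therefore the covariance of a centered, possibly degenerate, Gaussian vector $(G_I)$. We can now state the main result.

\begin{theorem}\label{thm:main}
Fix a state $\varrho$, an access pattern, and a (possibly empty) set of unconstrained parties.

(i) Let $\lambda_s/n\to R_s$. If $R(I)>\M_I$ for all nonempty $I$, then $\epsilon_n\to0$, even without ancillas. If $R\notin\mathcal R$, then $\epsilon_n\to1$.

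(ii) Let $R\in\mathcal R$ and $\lambda_s=nR_s+\sqrt n\,r_s+o(\sqrt n)$. Then
\begin{align}
\liminf_{n\to\infty}\epsilon_n&\ge1-\Pr[\,G_I\le r(I)\ \text{for all tight } I\,],\label{lower}\\
\limsup_{n\to\infty}\epsilon_n&\le1-\Pr[\,G_I<r(I)\ \text{for all tight } I\,].\label{upper}
\end{align}
The upper bound is achieved with $L_n+1$ ancillary qubits per party, for any integers $L_n$ such that $L_n/\sqrt n\to\infty$.

Both statements also hold with the infidelity in place of the trace distance.
\end{theorem}

The two bounds coincide unless some tight set has $V_{II}=0$ and $r(I)=0$. In that case, the lower bound is attained for a suitable choice of the $o(\sqrt n)$ terms. This follows by applying Eq.~\eqref{upper} to $r_s+\delta$ and letting $\delta\downarrow0$ slowly with $n$.

The proof needs two further lemmas. In both, $\mathcal F$ is a fixed modular family, and the one-copy space of party $i$ is restricted to the support of $p_i$, which contains that of $\varrho_i$. We put $\Psi=\psi^{\otimes n}$ and $P_I=p_I^{\otimes n}$.

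Call a Hermitian operator $Y$ on one copy of the parties and $E$ \emph{admissible} if $Y\psi$ is a real linear combination of the vectors listed in Lemma~\ref{lem:modular}. With it we associate the fluctuation operator
\begin{equation}
F(Y)=\frac1{\sqrt n}\sum_{j=1}^n\big(Y^{(j)}-\langle Y\rangle\big),
\end{equation}
where $Y^{(j)}$ acts on copy $j$. We also introduce centered, jointly Gaussian variables $G(Y)$, linear in $Y$, with covariances $\langle YY'\rangle-\langle Y\rangle\langle Y'\rangle$. Thus $G_I=G(X_I)$, and $G(Y)$ depends only on the vector $Y\psi$.

A \emph{word} $O$ is a finite linear combination, with coefficients independent of $n$, of finite products of operators $f(F(Y))$. Each $Y$ is admissible, and each $f$ is either an exponential $e^{itx}$ or the indicator of an interval (possibly unbounded) with nonzero endpoints. The word is \emph{exponential} if no indicators occur. Replacing each $F(Y)$ by $G(Y)$ gives a random variable $\hat O$. The next statement is a form of the quantum central limit theorem \cite{gvv,jpp}, which we prove in the version needed here.

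\begin{lemma}\label{lem:clt}
For every word $O$ and every $\eta>0$, there is an exponential word $O'$ such that
\begin{equation}\label{approx}
\limsup_n\Vert(O-O')\Psi\Vert\le\eta,\qquad\Ex|\hat O-\hat O'|^2\le\eta^2 .
\end{equation}
Moreover, $\bra\Psi O\ket\Psi\to\Ex\hat O$ and $\Vert O\Psi\Vert^2\to\Ex|\hat O|^2$.
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_m$ be admissible, with zero mean. Since the numbers $\langle Y_lY_{l'}\rangle$ are real, Taylor expansion gives
\begin{equation*}
\big\langle e^{iY_1/\sqrt n}\cdots e^{iY_m/\sqrt n}\big\rangle=1-\frac1{2n}\Big\Vert\sum_lY_l\psi\Big\Vert^2+O(n^{-3/2}).
\end{equation*}
The $n$th power tends to $\Ex\,e^{i\sum_lG(Y_l)}$. Hence $\bra\Psi O\ket\Psi\to\Ex\hat O$ for exponential words.

It suffices to prove Eq.~\eqref{approx} for products, which we do by induction on the number of factors. Let $O=f(F(Y))O_1$, and let $O_1'$ approximate $O_1$ within $\eta/2$. Consider the spectral measure of $F(Y)$ in the vector $O_1'\Psi$. Its Fourier transform is the mean value of an exponential word. By L\'evy's continuity theorem, the measure converges weakly to
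\begin{equation*}
\mu(dx)=\Ex\big[|\hat O_1'|^2;\,G(Y)\in dx\big],
\end{equation*}
which has no atom away from zero. Trigonometric polynomials with real frequencies are dense in $L^2(\mu)$, so we can choose one, $g$, with $\int|f-g|^2d\mu\le\eta^2/4$. The function $|f-g|^2$ is bounded and $\mu$-almost everywhere continuous. Therefore $\Vert(f-g)(F(Y))O_1'\Psi\Vert^2\to\int|f-g|^2d\mu$. As $|f|\le1$, the word $O'=g(F(Y))O_1'$ satisfies Eq.~\eqref{approx}.

Letting $\eta\to0$ gives the limit of the mean value for every word. Applying this to $O^\dagger O$ gives the limit of the norm.
\end{proof}

We next convert information on $\hat O$ into information on the marginals of $O\Psi$. Given $I$, regard a vector $\Phi$ as a matrix whose rows refer to $I$ and whose columns refer to $I^cE$. Its operator norm $\Vert\Phi\Vert_\infty$ is the largest Schmidt coefficient across this cut.

\begin{lemma}\label{lem:local}
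Let $O$ be a word, $I$ a nonempty set of parties, $c$ a real number, and $\eta,\delta>0$. In each of the following cases, there are vectors $\Phi$, depending on $n$, which satisfy $\limsup_n\Vert O\Psi-\Phi\Vert\le\eta$ and have the stated property for large $n$.

(a) If $I\in\mathcal F$ and $\hat O$ vanishes when $G_I>c$, then $\Vert P_I^{-1/2}\Phi\Vert_\infty^2\le2^{n\M_I+\sqrt n(c+\delta)}$.

(b) If $I\in\mathcal F$ and $\hat O$ vanishes when $G_I<c$, then $\Pi\Phi=\Phi$ for a projector $\Pi$ on the copies of $I$ with $\tr\Pi P_I\le2^{-n\M_I-\sqrt n(c-\delta)}$.

(c) If $I$ is arbitrary, then $\Vert P_I^{-1/2}\Phi\Vert_\infty^2\le2^{n(\M_I+\delta)}$.
\end{lemma}

\begin{proof}
Let $I\in\mathcal F$. We claim that every admissible operator acts on $\psi$ like a sum of a Hermitian operator on $I$ and one on $I^cE$. This is clear for the $b_i$. For $J\in\mathcal F$, Eq.~\eqref{markov} gives $a_J\psi=(a_{I\cap J}-a_I)\psi+a_{I\cup J}\psi$. By the Schmidt decomposition, $a_{I\cup J}$ acts on $\psi$ like minus the logarithm of the marginal on $(I\cup J)^cE$. This is an operator on $I^cE$, and the claim follows.

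By the claim and Eq.~\eqref{approx}, there is a finite sum $W=\sum_j\zeta_je^{iF(Y_j)}$ with $\Ex|\hat O-\hat W|^2\le\eta^2/4$, in which every $e^{iF(Y_j)}$ is a tensor product of two unitaries across the cut. Thus $W$ increases the Schmidt rank and the norm $\Vert\cdot\Vert_\infty$ of any vector by at most a factor independent of $n$.

Divide the plane of the values $(\alpha,\beta)$ of $(G(a_I),G(b_I))$ into a grid of squares $(\alpha_-,\alpha_+]\times(\beta_-,\beta_+]$ of side $\delta/3$, with nonzero endpoints. Keep the squares that lie in a large box and meet the half-plane $\beta-\alpha\le c$ in case (a), or the half-plane $\beta-\alpha\ge c$ in case (b). For each square, let $A$ and $B$ be the corresponding spectral projectors of $F(a_I)$ and $F(b_I)$. Define
\begin{equation}\label{phi}
\Phi=\sum_{\text{kept squares}}BWA\,\Psi .
\end{equation}
The random variable of this word is $\hat W$ times the indicator of the kept squares. Inside the box, $\hat O$ vanishes on all other squares. Hence Lemma~\ref{lem:clt} gives $\lim_n\Vert O\Psi-\Phi\Vert\le\eta$ if the box is large enough.

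The squared Schmidt coefficients of $A\Psi$ have the form $2^{-nS(\varrho_I)-\sqrt n\alpha}$ with $\alpha\in(\alpha_-,\alpha_+]$. In particular, there are at most $2^{nS(\varrho_I)+\sqrt n\alpha_+}$ of them. On the range of $B$, the eigenvalues of $P_I$ have the form $2^{-nS(p_I)-\sqrt n\beta}$ with $\beta\in(\beta_-,\beta_+]$.

In case (a), we have $\beta_+-\alpha_-\le c+2\delta/3$. Each of the finitely many terms in Eq.~\eqref{phi} then satisfies $\Vert P_I^{-1/2}BWA\Psi\Vert_\infty^2\le\text{const}\cdot2^{n\M_I+\sqrt n(c+2\delta/3)}$, which proves (a).

In case (b), we have $\beta_--\alpha_+\ge c-2\delta/3$. For each $B$, let $\Pi_B\le B$ project onto the span of the ranges of the matrices $BWA\Psi$ that occur in Eq.~\eqref{phi}. The rank bound gives $\tr\Pi_BP_I\le\text{const}\cdot2^{-n\M_I-\sqrt n(c-2\delta/3)}$. Distinct projectors $B$ are orthogonal, so $\Pi=\sum_B\Pi_B$ is a projector, which proves (b).

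For (c), take $O'$ from Eq.~\eqref{approx}. Then $O'\Psi=\sum_j\zeta_j\psi_{j,n}^{\otimes n}$ is a finite sum, with unit vectors $\psi_{j,n}\to\psi$. Let $A_j$ project onto the eigenvalues not exceeding $2^{-n(S(\varrho_I)-\delta/3)}$ of the marginal of $\psi_{j,n}^{\otimes n}$ on $I$. Let $B$ project onto the eigenvalues of $P_I$ that are at least $2^{-n(S(p_I)+\delta/3)}$. The relevant one-copy means tend to $S(\varrho_I)$ and $S(p_I)$, and the one-copy variances are bounded. By Chebyshev's inequality, each projector changes $\psi_{j,n}^{\otimes n}$ by $o(1)$. Thus $\Phi=\sum_j\zeta_jBA_j\psi_{j,n}^{\otimes n}$ has the required properties.
\end{proof}

The vector $\Phi$ depends on $I$. We never need one vector for all subsets, which could not be guaranteed \cite{collins}.

Both halves of the proof of Theorem~\ref{thm:main} use the same splitting of $\Psi$. Given nonempty sets $I_1,\dots,I_t\in\mathcal F$ and nonzero numbers $c_1,\dots,c_t$, let $Z_j$ be the spectral projector of $F(X_{I_j})$ on $(-\infty,c_j]$. Put
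\begin{equation}\label{split}
\Psi_0=Z_t\cdots Z_1\Psi,\qquad\Psi_j=(1-Z_j)Z_{j-1}\cdots Z_1\Psi,\qquad\Psi_*=\sum_{j=1}^t\Psi_j=\Psi-\Psi_0 .
\end{equation}
By Lemma~\ref{lem:clt},
\begin{equation}\label{weights}
\Vert\Psi_0\Vert^2\to\mathsf P:=\Pr[\,G_{I_j}\le c_j\ \text{for all } j\,],\qquad\Vert\Psi_*\Vert^2\to1-\mathsf P .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bounds]
Assume that, for some $\delta>0$ and all large $n$,
\begin{equation}\label{hyp}
\lambda(I_j)\le n\M_{I_j}+\sqrt n\,(c_j-2\delta)\qquad(j=1,\dots,t).
\end{equation}
We show that $\liminf_n\epsilon_n\ge1-\mathsf P$. Fix $\eta>0$. Lemma~\ref{lem:local}(b) gives vectors $\Phi_j=\Pi_j\Phi_j$ within $\eta+o(1)$ of $\Psi_j$, with
\begin{equation}\label{small}
2^{\lambda(I_j)}\tr\Pi_jP_{I_j}\le2^{-\delta\sqrt n}.
\end{equation}

Now fix any protocol and any target $\sigma$. Let $\xi_{i,k}$ be the state of the $n$ copies of party $i$ obtained by tracing out the ancilla from $U_{i,k}^\dagger\sigma_iU_{i,k}$. We compare it with $P_i$. Compress $\xi_{i,k}$ to an eigenspace of $P_i$ with eigenvalue $\mu>0$, and keep the eigenvectors of the compression whose eigenvalues are at most $n\mu$. Let $Q_{i,k}$ project onto the vectors kept in all these eigenspaces. Then
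\begin{equation}\label{clip}
\tr\varrho_i^{\otimes n}(1-Q_{i,k})=\tr P_i(1-Q_{i,k})\le\frac1n,\qquad Q_{i,k}\,\xi_{i,k}\,Q_{i,k}\le(n+1)^{d+1}P_i ,
\end{equation}
where $d$ is the largest local dimension. The equality holds because $Q_{i,k}$ is diagonal for a constrained party, while $\varrho_i=p_i$ for an unconstrained one. The first inequality follows from $\tr\xi_{i,k}=1$. The second is the pinching inequality \cite{hayashi}: a positive operator with $v$ diagonal blocks is at most $v$ times its block-diagonal part, and here $v\le(n+1)^d$.

Write $Q_{I,k}=\bigotimes_{i\in I}Q_{i,k}$. The operator $U_kQ_{I_j,k}\Pi_jQ_{I_j,k}U_k^\dagger$ depends only on the sources accessible to $I_j$. Let $H$ be the sum of these operators over $j$ and over the $2^{\lambda(I_j)}$ values of those sources. Since $\sigma$ is a product, Eqs.~\eqref{small} and \eqref{clip} give
\begin{equation*}
\tr H\sigma\le\theta:=t\,(n+1)^{N(d+1)}2^{-\delta\sqrt n}\longrightarrow0 .
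\end{equation*}
Let $\Gamma$ be the spectral projector of $H$ on $[0,\sqrt\theta]$. Then, for all $j$ and $k$,
\begin{equation}\label{gamma}
\tr\sigma(1-\Gamma)\le\sqrt\theta,\qquad\Vert\Gamma U_kQ_{I_j,k}\Pi_j\Vert_\infty^2\le\Vert\Gamma H\Gamma\Vert_\infty\le\sqrt\theta .
\end{equation}
With $Q_k=\bigotimes_iQ_{i,k}$, we have the identity
\begin{equation*}
\Psi=Q_k\Psi_0+(1-Q_k)\Psi+\sum_{j=1}^tQ_k(\Psi_j-\Phi_j)+\sum_{j=1}^tQ_{I_j,k}\Pi_j\,Q_{I_j^c,k}\Phi_j .
\end{equation*}
Append a purification of $\tau$ and apply $\Gamma U_k$. The second term has norm at most $\sqrt{N/n}$ by Eq.~\eqref{clip}, and the last sum becomes $o(1)$ by Eq.~\eqref{gamma}. Averaging over $k$, we obtain
\begin{equation*}
\tr\Gamma\omega\le\big(\Vert\Psi_0\Vert+t\eta+o(1)\big)^2,
\end{equation*}
uniformly in the protocol and in the target. Measuring $\Gamma$ shows that
\begin{equation*}
\tfrac12\Vert\omega-\sigma\Vert_1\ge\tr\Gamma\sigma-\tr\Gamma\omega,\qquad
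\Vert\sqrt\omega\sqrt\sigma\Vert_1\le\sqrt{\tr\Gamma\omega}+\sqrt{\tr(1-\Gamma)\sigma}.
\end{equation*}
Letting $n\to\infty$ and then $\eta\to0$ gives $\liminf_n\epsilon_n\ge1-\mathsf P$ for both measures of error.

To obtain Eq.~\eqref{lower}, take the $I_j$ to be the tight sets and let $c_j\downarrow r(I_j)$. If $R\notin\mathcal R$, take $\mathcal F=\{I_1\}$ with $R(I_1)<\M_{I_1}$. Then Eq.~\eqref{hyp} holds for every $c_1$, and letting $c_1\to-\infty$ gives $\epsilon_n\to1$.
\end{proof}

The protocol for the upper bound draws on three existing ideas. The ancilla has the spectrum of an embezzling state \cite{vandam} up to constant factors, and it serves to flatten the local distribution, as in Ref.~\cite{anshujain}. The noise is expanded by the telescoping method of Refs.~\cite{cgb,colomer}. The cross terms between $\Psi_0$ and $\Psi_*$ are randomized rather than counted as errors, as in the single-source analysis of Refs.~\cite{shen1,shen2}.

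\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bounds]
We start with the construction for one party $i$. Put $L=L_n$ and $w=(L\sqrt n)^{1/2}$, so that $w/\sqrt n\to\infty$ and $w/L\to0$. For a basis string $x$ with $P_i(x)>0$, let $h(x)=\lceil-\log P_i(x)\rceil$. Call $x$ typical if $|h(x)-nS(p_i)|\le w$, and let $\Lambda_i$ project onto the typical strings. Lemma~\ref{lem:clt}, applied to the tails of $F(b_i)$, gives
\begin{equation}\label{typ}
\Vert(1-\Lambda_i)O\Psi\Vert\to0\qquad\text{for every word } O .
\end{equation}
The ancilla, which fits into $L+1$ qubits, is
\begin{equation}
\tau_i=\frac1L\sum_{l=1}^L2^{-l}\sum_{y=1}^{2^l}\ket{l,y}\bra{l,y}.
\end{equation}
Group the labels $(x,l,y)$ with $x$ typical into classes $\Omega_\nu$, according to the value $\nu=h(x)+l$. The number $L'$ of nonempty classes satisfies $L\le L'\le L+2w$, and $|\Omega_\nu|\le\sum_x2^{\nu-h(x)}\le2^\nu$. Let $u_\nu$ be the uniform state on $\Omega_\nu$, and choose the target $\sigma_i=\sum_\nu u_\nu/L'$. On $\Omega_\nu$, the eigenvalues of $P_i\otimes\tau_i$ are at most $2^{1-\nu}/L$. Hence, for large $n$,
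\begin{equation}\label{dom}
\Lambda_iP_i\otimes\tau_i\le\gamma\,\sigma_i,\qquad\gamma=4 .
\end{equation}

Let $\mathcal G_i$ be the group of signed permutation matrices that preserve each class and fix all other basis vectors. Its elements are incoherent and commute with $\sigma_i$. Let $\mathsf T_i$ be the average of the conjugations by these elements. For typical $x$ and $x'$,
\begin{equation*}
\mathsf T_i(\ket x\bra{x'}\otimes\tau_i)=\delta_{xx'}\,\frac1L\sum_{l=1}^Lu_{h(x)+l}.
\end{equation*}
For $x=x'$, this state differs from $\sigma_i$ by $2(1-L/L')\le4w/L$ in trace norm. Consequently, for any operator $D=\Lambda_iD\Lambda_i$ on the copies of party $i$ and any other systems,
\begin{equation}\label{replace}
\Vert\mathsf T_i(D\otimes\tau_i)-(\tr_iD)\otimes\sigma_i\Vert_1\le\frac{4w}L\sum_x\Vert\bra xD\ket x\Vert_1\le\frac{4w}L\Vert D\Vert_1 .
\end{equation}

We now choose the protocol at random. For each source, each of its values, and each party $i$ with access to it, draw an independent uniform element of $\mathcal G_i$. Each party applies, in a fixed order of the sources, the elements selected by the values it sees. The resulting channel is $\mathcal N=\prod_s\mathcal N_s$, where $\mathcal N_s$ is an average of $q_s$ independent random conjugations. Its mean $\Ex\mathcal N_s$ is the product of the maps $\mathsf T_i$ over the parties with access to $s$. Put $\Theta_s=\mathcal N_s-\Ex\mathcal N_s$. Each $\mathsf T_i$ is idempotent and commutes with all the conjugations, so
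\begin{equation}\label{tele}
\mathcal N=\sum_{\mathcal S}\Theta_{\mathcal S}\prod_{i\notin I(\mathcal S)}\mathsf T_i,\qquad\Theta_{\mathcal S}=\prod_{s\in\mathcal S}\Theta_s .
\end{equation}
Here $\mathcal S$ runs over the sets of sources, and $I(\mathcal S)$ is the set of parties all of whose sources belong to $\mathcal S$.

Let $D$ have its range in the support of $\sigma=\bigotimes_i\sigma_i$. The Cauchy--Schwarz inequality gives $\Vert D\Vert_1\le\Vert\sigma^{-1/2}D\Vert_2$. The conjugations preserve both the range condition and this weighted norm. Since $\Theta_s(D)$ is an average of $q_s$ independent centered terms, $\Ex\Vert\sigma^{-1/2}\Theta_s(D)\Vert_2^2\le\Vert\sigma^{-1/2}D\Vert_2^2/q_s$. We iterate this over $s\in\mathcal S$ and use $\sum_{s\in\mathcal S}\lambda_s\ge\lambda(I(\mathcal S))$, to get
\begin{equation}\label{second}
\big(\Ex\Vert\Theta_{\mathcal S}(D)\Vert_1\big)^2\le2^{-\lambda(I(\mathcal S))}\Vert\sigma^{-1/2}D\Vert_2^2 .
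\end{equation}

In Eq.~\eqref{split}, take the $I_j$ to be the tight sets, with $c_j<r(I_j)$. For $\chi\in\{\Psi,\Psi_*\}$, put $\varrho_\chi=\tr_E\ket{\Psi_0}\bra\chi$, and note that $\Vert\chi\Vert\le2$. We claim that
\begin{equation}\label{claim}
\Ex\big\Vert\mathcal N(\varrho_\chi\otimes\tau)-(\tr\varrho_\chi)\,\sigma\big\Vert_1\to0 .
\end{equation}
By Eqs.~\eqref{typ} and \eqref{replace}, the term $\mathcal S=\emptyset$ of Eq.~\eqref{tele} contributes $(\tr\varrho_\chi)\sigma+o(1)$. A term with $\mathcal S\ne\emptyset$ and $I(\mathcal S)=\emptyset$ vanishes, because $\Theta_s\prod_i\mathsf T_i=0$.

Consider then a term with $I=I(\mathcal S)\ne\emptyset$, and fix $\eta>0$. Approximate $\Psi_0$ by $\Phi$, using Lemma~\ref{lem:local}(a) if $I$ is tight and Lemma~\ref{lem:local}(c) if it is not. For small enough $\delta$, in both cases
\begin{equation}\label{enough}
2^{-\lambda(I)}\Vert P_I^{-1/2}\Phi\Vert_\infty^2\to0 .
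\end{equation}
By Eqs.~\eqref{typ} and \eqref{replace}, the operator $\prod_{i\notin I}\mathsf T_i(\varrho_\chi\otimes\tau)$ is within $2\eta+o(1)$, in trace norm, of
\begin{equation*}
D=\big(\tr_{I^cE}\Lambda_I\ket\Phi\bra\chi\big)\otimes\tau_I\otimes\sigma_{I^c},
\end{equation*}
where set subscripts on $\Lambda$, $\tau$, and $\sigma$ denote tensor products. In matrix notation, the partial trace is $\Lambda_I\Phi\chi^\dagger$. Equation~\eqref{dom} therefore yields
\begin{equation}\label{norm}
\Vert\sigma^{-1/2}D\Vert_2^2\le\gamma^N\Vert P_I^{-1/2}\Phi\chi^\dagger\Vert_2^2\le4\gamma^N\Vert P_I^{-1/2}\Phi\Vert_\infty^2 .
\end{equation}
Equations~\eqref{second}, \eqref{enough}, and \eqref{norm} give $\Ex\Vert\Theta_{\mathcal S}(D)\Vert_1\to0$. The map $\Theta_{\mathcal S}$ increases trace norms by at most $2^{|\mathcal S|}$, so the term has mean trace norm at most $2^{|\mathcal S|+1}\eta+o(1)$. As $\eta$ is arbitrary, Eq.~\eqref{claim} follows.

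Let $\varrho_0=\tr_E\ket{\Psi_*}\bra{\Psi_*}$ and $e_n=\tr\varrho_0$. Then $\varrho^{\otimes n}=\varrho_0+\varrho_\Psi+\varrho_{\Psi_*}^\dagger$. By Eq.~\eqref{claim}, some realization of the protocol satisfies
\begin{equation}\label{mixture}
\omega=(1-e_n)\,\sigma+\mathcal N(\varrho_0\otimes\tau)+o(1)
\end{equation}
in trace norm. The middle term is positive and has trace $e_n$, so the trace distance from $\sigma$ is at most $e_n+o(1)$. The same bound holds for the infidelity, since for $e_n\le1$ a state that dominates $(1-e_n)\sigma$ has squared fidelity at least $1-e_n$ with $\sigma$. By Eq.~\eqref{weights}, $e_n\to1-\mathsf P$. Letting $c_j\uparrow r(I_j)$ proves Eq.~\eqref{upper}.

It remains to prove the first claim of (i). Use no ancilla, take $w=n^{2/3}$, put all typical strings in a single class, and let $\sigma_i$ be uniform on it. The left side of Eq.~\eqref{replace} is then zero, and Eq.~\eqref{dom} holds with $\gamma=2^{2w+1}$. There are no tight sets, so $\Psi_0=\Psi$. The decay in Eq.~\eqref{enough} is exponential in $n$ and absorbs the factor $\gamma^N$. Hence Eq.~\eqref{mixture} holds with $e_n=0$.
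\end{proof}

For the trace distance, part (ii) also holds when one unconstrained party, say the first, is an untouched reference with no source, provided $\{1\}$ is omitted from the tight sets. The lower bound is unchanged. In the upper bound, give this party no ancilla, the trivial group, $\Lambda_1=1$, and $\sigma_1=P_1$. The terms with $I(\mathcal S)=\{1\}$ then take the place of those with $I(\mathcal S)=\emptyset$. Equation~\eqref{claim} holds with $(\tr\varrho_\chi)\sigma$ replaced by $(\tr_{2\dots N}\varrho_\chi)\otimes\sigma_2\otimes\dots\otimes\sigma_N$. Up to $o(1)$, the operator $\omega-\sigma$ is again a difference of two positive operators of trace $e_n$. Thus the theorem also covers the decoupling of several parties from each other and from a reference.

We turn to the meaning of the hookup itself. Let $V$ be the variance of $X_I$ when $I$ contains all the parties. This is the relative entropy variance \cite{th,li} of $\varrho$ with respect to $\bigotimes_ip_i$. Let $z_\epsilon$ be the value that a standard normal variable exceeds with probability $\epsilon$.

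\begin{corollary}\label{cor:cost}
Let $0<\epsilon<1$. With one source shared by all parties, the least number of random bits that erases $\varrho^{\otimes n}$ with error at most $\epsilon$ is
\begin{equation}\label{cost}
n\M+\sqrt{nV}\,z_\epsilon+o(\sqrt n).
\end{equation}
If $\varrho$ is not a product across any bipartition, the least total number of bits is given by the same expression for every access pattern, including purely private noise.
\end{corollary}

\begin{proof}
The case $\M=0$ is trivial. For any pattern, the lower bound follows from the argument based on Eq.~\eqref{hyp}, with $t=1$ and $I_1$ the set of all parties.

For a shared source, take $R=\M$. Since $\M-\M_I=S(\varrho\Vert\varrho_I\otimes p_{I^c})\ge0$, this point belongs to $\mathcal R$. A tight set satisfies $\varrho=\varrho_I\otimes p_{I^c}$, so all tight sets have the same variable $G_I$, of variance $V$. Equation~\eqref{upper} gives the result.

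For a general pattern, we use the construction of Ref.~\cite{shapley}. Order the parties, and assign to $i$ the increment $\M_{J\cup\{i\}}-\M_J$, where $J$ is the set of its predecessors. By strong subadditivity, this increment does not increase when $J$ is replaced by $J\cap I$. Hence the increments in any set $I$ add up to at least $\M_I$. If $I$ comes last in the order, the sum exceeds $\M_I$ by the mutual information between $I$ and $I^c$, which is positive for proper nonempty $I$. Average over all orders, and charge the share of each party to one of its sources. The resulting point of $\mathcal R$ has total rate $\M$, and only the set of all parties is tight. Apply Eq.~\eqref{upper}, placing the second-order term on a source of positive rate.
\end{proof}

This strengthens the theorem of Ref.~\cite{gz}. The target in Eq.~\eqref{error} may be any incoherent product state of the copies and the ancillas, with arbitrary correlations among the copies held by one party. Nevertheless, the single state ${\bf\Delta}[\pmb\pi[\varrho]]$ determines both the rate of erasure and its fluctuations.

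The hypothesis in the second part of Corollary~\ref{cor:cost} cannot be dropped. Take two qubits, each in the state $\sqrt u\ket0+\sqrt{1-u}\ket1$, with $0<u<1/2$. With $n\M$ shared bits, the error tends to $1/2$. If the same bits are divided equally between two private sources, both single-party constraints are tight. Their variables are independent, and the error tends to $3/4$.

For a correlated bipartite state with private sources, consider the corner $R_1=\M_1$, $R_2=\M-\M_1$. The tight sets are $\{1\}$ and $\{1,2\}$. Suppose that their variances are positive, and let $\kappa$ be their correlation coefficient, computed from Eq.~\eqref{cov}. At $r=0$, the Gaussian quadrant probability gives
\begin{equation}
\lim_{n\to\infty}\epsilon_n=\frac34-\frac{\arcsin\kappa}{2\pi}.
\end{equation}
The error at the corner thus measures how the local coherence of the first party fluctuates together with the global hookup.

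Finally, the decomposition $\M=\mathcal C+\mathcal K$ of Eq.~\eqref{hookup} becomes an inequality at second order. Let $V_{\mathcal C}$ and $V_{\mathcal K}$ be the variances, in the state $\varrho$, of $\log\varrho-\log{\bf\Delta}[\varrho]$ and of $\log{\bf\Delta}[\varrho]-\log{\bf\Delta}[\pmb\pi[\varrho]]$. By Corollary~\ref{cor:cost}, they govern, respectively, the cost of decohering $\varrho$ as a single system and the cost of decorrelating ${\bf\Delta}[\varrho]$. The triangle inequality gives
\begin{equation}
\sqrt V\le\sqrt{V_{\mathcal C}}+\sqrt{V_{\mathcal K}} .
\end{equation}
The two fluctuations can even cancel. For the pure state
\begin{equation*}
\sqrt{u/2}\,(\ket{00}+\ket{11})+\sqrt{(1-u)/2}\,(\ket{01}+\ket{10}),
\end{equation*}
we have $\M=2$ and $V=0$, while $V_{\mathcal C}=V_{\mathcal K}=u(1-u)\log^2[u/(1-u)]$. For $0<u<1/2$ and $\epsilon<1/2$, the joint cost is smaller than the sum of the two separate costs by $2\sqrt{nV_{\mathcal C}}\,z_\epsilon+o(\sqrt n)$ bits.

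\section{Conclusions}

We have determined to second order the noise needed to bring many copies of a multipartite state to an incoherent product state, for any distribution of the noise among the parties. The hookups of the reduced states fix the rate region. The covariances of the corresponding observables fix the error on its boundary. A Gaussian description is possible because tight constraints obey a Markov condition, while the other constraints can be treated one at a time.

Ancillas play no role at first order, and they are needed only at a vanishing rate at second order. Appendix~\ref{app} shows that the scale $\sqrt n$ for their size is optimal in general. We do not require them to be returned in their initial state, but they must end up incoherent and uncorrelated between the parties.

Some questions remain open. The central limit argument gives no explicit bound on the $o(\sqrt n)$ term in Eq.~\eqref{cost}, and we have not determined the second-order cost without ancillas. It would also be interesting to apply Lemmas~\ref{lem:modular} and \ref{lem:local} to other tasks whose rate regions are shaped by strong subadditivity, such as distributed state merging.

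\appendix

\section{Small ancillas are not sufficient}\label{app}

Consider two qutrits with a shared source, in the incoherent state
\begin{equation}
\varrho=\frac12\ket{00}\bra{00}+\frac18\sum_{x,y\in\{1,2\}}\ket{xy}\bra{xy}.
\end{equation}
Both marginals are $(\frac12,\frac14,\frac14)$, and $\varrho$ equals twice their product on its support. Hence $\M=1$ and $V=0$. By Theorem~\ref{thm:main}, the error can be made to vanish with $n+o(\sqrt n)$ bits of noise whenever the number of ancillary qubits grows faster than $\sqrt n$.

Suppose instead that each ancilla has at most $a$ qubits and that $\lambda\le n+b$, with $b\ge0$ and $n\ge2$. We show that every protocol and every target satisfy
\begin{equation}\label{nogo}
\tfrac12\Vert\omega-\sigma\Vert_1\ge1-\frac5n-3\Big(\frac K{\sqrt n}\Big)^{1/2},\qquad K=\lceil2a+b+4\log n\rceil .
\end{equation}
In particular, the error tends to one if $a$ and $b$ are $o(\sqrt n)$.

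All states involved are diagonal, so the protocol acts by permutations on classical samples. Let $(x,y)$ be the input strings, $(t,t')$ the values of the ancillas, and $(u,v)$ the outputs. The number $m$ of nonzero symbols of $x$ is binomial with parameters $n$ and $1/2$. Each string has probability $2^{-n-m}$, and the pair has probability $2^{-n-2m}$. We must bound
\begin{equation}\label{overlap}
1-\tfrac12\Vert\omega-\sigma\Vert_1=\Ex\min\Big\{1,\frac{\sigma_1(u)\sigma_2(v)}{\omega(u,v)}\Big\}.
\end{equation}
For each value of the source, the map $(x,t)\mapsto u$ is injective. Therefore $\Ex[2^{n+m}\sigma_1(u)]\le1$, and the same holds for the second party. Except with probability $4/n$, we thus have
\begin{equation*}
\sigma_1(u),\ \sigma_2(v)\le n\,2^{-n-m},\qquad\tau_1(t),\ \tau_2(t')\ge2^{-a}/n .
\end{equation*}
The last two bounds imply $\omega(u,v)\ge2^{-2n-2m-2a-b}/n^2$. Samples with $\sigma_1(u)\sigma_2(v)<\omega(u,v)/n$ contribute at most $1/n$ to Eq.~\eqref{overlap}. For all remaining samples, these inequalities show that both $-\log\sigma_1(u)$ and $-\log\sigma_2(v)$ lie within $K$ of $n+m$.

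Divide the values of $m$ into blocks of $K$ consecutive integers. Each block has probability at most $K/\sqrt n$. For block $j$, let $\mu_j$ be the $\sigma_1$-weight of the outputs $u$ such that $-\log\sigma_1(u)-n$ is within $K$ of an element of the block. Define $\nu_j$ in the same way from $\sigma_2$. Each output is counted for at most three blocks, so $\sum_j\mu_j\le3$ and $\sum_j\nu_j\le3$. The remaining samples in block $j$ contribute to Eq.~\eqref{overlap} at most
\begin{equation*}
\min\{K/\sqrt n,\ \mu_j\nu_j\}\le(K/\sqrt n)^{1/2}\sqrt{\mu_j\nu_j}.
\end{equation*}
Summing over $j$ with the Cauchy--Schwarz inequality proves Eq.~\eqref{nogo}.

\end{document}
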